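\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Sharp thresholds for uniform polynomial approximation\\ of random Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almost every Boolean function of $n$ variables can be approximated uniformly by a polynomial of degree $n/2+O(\sqrt{n\log n})$ \cite{OS,IVX}, and degree $\lfloor n/2\rfloor$ is necessary \cite{An95}. Finding the correct second term is posed as an open problem in \cite{IVX}. We solve it by determining, within a factor $1+o(1)$, the best uniform error at every degree $d\le n-2$. In particular, the $\eps$-approximate degree of almost every function is $n/2+(c(\eps)+o(1))\sqrt n$ with an explicit $c(\eps)>0$. For $0/1$ values and error $1/3$ the constant is approximately $0.344$. Both the approximating polynomial and the certificate of its optimality are built from the Lagrange dual solution of a Gaussian width problem, of the kind used in \cite{Sto} for compressed sensing.
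\end{abstract}

\noindent{\bf Index Terms: Approximate degree; Boolean functions; Gaussian width.}

\section{Introduction}

The approximate degree of a Boolean function is the least degree of a real polynomial that is close to it at every point of the cube. Since \cite{NS} it has been a basic measure in query complexity, communication complexity and learning (see the survey \cite{BT}). This paper concerns its value for a typical function.

Let $X=\{-1,1\}^n$ and $N=2^n$. Let $V_d\subset\R^X$ be the space of polynomials of degree at most $d$, and set
\[
e_d(v)=\min_{p\in V_d}\|v-p\|_\infty,\qquad \deg_\eps(v)=\min\{d: e_d(v)\le\eps\}.
\]
Throughout, $f$ is uniformly distributed in $\{-1,1\}^X$. The customary error $1/3$ for $0/1$-valued functions corresponds to $\eps=2/3$. We also write
\[
b_k=2^{-n}\binom nk,\qquad \alpha_d=\frac{\dim V_d}{N}=\sum_{k\le d}b_k,\qquad \beta_d=1-\alpha_d,\qquad \sigma=\sqrt{\beta_d}.
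\]

The known lower bounds come from counting. An approximation with error below $1$ has the sign of $f$, and this forces degree at least $\lfloor n/2\rfloor$ for almost all $f$ \cite{An95} (see also \cite{Amb}). The known upper bound comes from truncating the Fourier expansion. O'Donnell and Servedio \cite{OS} showed in this way that degree $n/2+C\sqrt{n\log n}$ suffices. Ivanisvili, Vershynin and Xie \cite[Theorem 10]{IVX} give a direct proof, with error $n^{-10}$, and ask which term should replace $C\sqrt{n\log n}$.

They relate the question to the conjecture of \cite{WW,ABFR}, which says that degree $\lceil n/2\rceil$ is typically enough if only the sign of $f$ has to be reproduced. That statement was recently proved by Anthony \cite{An26}. A sign representation, however, gives no error bounded away from $1$. For fixed $\eps<1$ it was, to our knowledge, not known whether $\deg_\eps(f)-n/2$ is bounded, of order $\sqrt{n\log n}$, or in between.

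We show that the answer is governed by the function
\begin{equation}\label{eq:a}
a(\eps)=\min_{\nu\ge0}\E\big(|Z+\nu|-\nu\eps\big)_+^2,\qquad Z\sim\mathcal N(0,1).
\end{equation}
Error $\eps$ becomes attainable when $\alpha_d$ crosses $a(\eps)$. Theorem \ref{thm:main} makes this precise for all $d\le n-2$ at once, including those for which the error is exponentially small.

The starting point is the method of Stojnic \cite{Sto}. There a null space has to miss a subset of the sphere, and the Gaussian width of that subset is computed by solving a Lagrange dual explicitly. Gordon's theorem \cite{Gor} then gives a threshold, as in \cite{RV}, provided the null space is uniformly random. For such subspaces formulas like (\ref{eq:a}) go back to Gardner \cite{Gar}. Our null space $V_d^\perp$ is fixed, so Gordon's theorem is unavailable. We use the optimal solution of the width problem, and not only its value. This solution splits a Gaussian vector into two parts, and we produce a vector whose two parts nearly lie in $V_d$ and $V_d^\perp$.

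The iteration that produces this vector is not ours. It is the memory-free message passing of \cite{MP,RSF,CO}, and the argument for its convergence follows Bolthausen \cite{Bol}. Message passing was used to build certificates in \cite{BLM}. Dudeja, Lu and Sen \cite{DLS} analyze the iteration for randomly signed matrices with entries at most $N^{-1/2+o(1)}$. Our matrix has entries as large as $(\log N)^{-1/2}$, so we give a separate analysis. This yields approximation in mean square. A second width estimate, based on repeated truncation in the spirit of \cite{LV}, turns it into approximation at every point with no increase of the degree.

Section \ref{sec:key} lists the known theorems that we use. Section \ref{sec:ms} solves the width problem and treats the mean-square error. Section \ref{sec:unif} treats the uniform error and ends with the main theorem. Section \ref{sec:disc} mentions what remains open.

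\section{Key theorems}\label{sec:key}

Norms and inner products on $\R^X$ are unnormalized, and $\|\cdot\|$ is the operator norm of a matrix. Products of vectors, and scalar functions of vectors, are taken coordinatewise. Lipschitz constants refer to Euclidean norms. We always assume that $n$ is large.

Let $P$ be the orthogonal projection onto $V_d$ and let $Q=I-P$. With $\chi_S(x)=\prod_{i\in S}x_i$ we have $P_{xy}=N^{-1}\sum_{|S|\le d}\chi_S(xy)$, so $P$ commutes with the translations of the group $X$. If $x_i\ne y_i$, the terms $S$ and $S\cup\{i\}$ cancel whenever $i\notin S$ and $|S|<d$. Hence
\begin{equation}\label{eq:entries}
Q_{xx}=\sum_yQ_{xy}^2=\beta_d,\qquad |Q_{xy}|\le\min(\beta_d,b_d)\quad(x\ne y).
\end{equation}

The first theorem is a standard instance of linear programming duality (see \cite{BT}).

\begin{theorem}[Null-space characterization]\label{thm:ns}
The seminorm $e_d$ satisfies
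\[
e_d(v)=\max\{\langle v,w\rangle: Pw=0,\ \|w\|_1\le1\}.
\]
Thus $e_d(f)\le\eps$ if and only if the null space of $P$ misses
\[
S_\eps=\{w:\|w\|_2=1,\ \langle f,w\rangle>\eps\|w\|_1\}.
\]
\end{theorem}

\begin{theorem}[Gaussian inequalities]\label{thm:G}
Let $g,g'$ be independent standard Gaussian vectors of the same dimension.
\begin{enumerate}
\item[(a)] \cite{CIS} If $F$ is real and $L$-Lipschitz, then $\Pr(F(g)-\E F(g)>tL)\le e^{-t^2/2}$ for $t>0$.
\item[(b)] (Maurey--Pisier, \cite{Pis}) If $s$ is a vector-valued Lipschitz map with Jacobian $\nabla s$ and $\Theta$ is convex, then $\E\Theta(s(g)-\E s(g))\le\E\Theta(\frac\pi2\nabla s(g)g')$. In particular, $\E(F-\E F)^4\le C\,\E\|\nabla F\|_2^4$ for real Lipschitz $F$.
\item[(c)] \cite[Theorem 2.2]{Cha} Let $F$ be real and $C^2$, and let $F(g)$ have a finite fourth moment and variance $v>0$. Its total variation distance from the normal law with the same mean and variance is at most $2\sqrt5\,v^{-1}(\E\|\nabla F\|_2^4\;\E\|\nabla^2F\|^4)^{1/4}$.
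\end{enumerate}
\end{theorem}

\begin{theorem}[Inequalities for signs; see \cite{Led,OD}]\label{thm:S}
Let $\xi$ be a vector of independent uniform signs.
\begin{enumerate}
\item[(a)] (Talagrand) If $\Theta$ is convex and $L$-Lipschitz, then $\Pr(|\Theta(\xi)-\E\Theta(\xi)|>tL)\le Ce^{-ct^2}$ for $t>0$, with absolute $C,c>0$.
\item[(b)] (Poincar\'e) If $\xi^{(i)}$ is $\xi$ with its $i$th sign reversed, then every vector-valued $F$ satisfies $\E\|F-\E F\|_2^2\le\frac14\sum_i\E\|F(\xi)-F(\xi^{(i)})\|_2^2$.
\item[(c)] (Contraction) If $\Theta$ is convex and $0\le v_i\le v'_i$ for all $i$, then $\E\Theta(v\xi)\le\E\Theta(v'\xi)$.
\item[(d)] (Bonami) If $p$ has degree at most $m$, then $\E p(\xi)^4\le9^m(\E p(\xi)^2)^2$. By H\"older's inequality, $(\E p(\xi)^2)^{1/2}\le3^m\E|p(\xi)|$.
\end{enumerate}
\end{theorem}

\section{Probabilistic analysis of the null-space characterization -- mean-square error}\label{sec:ms}

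For a given $\eps$, let $r(v)$ be $Qv$ minus its nearest point in the convex set $Q[-\eps,\eps]^X$. The map $r$ is odd and $1$-Lipschitz, and it commutes with translations. The function $\|r(v)\|_2^2$ is convex. Since $v-r(v)\in V_d+[-\eps,\eps]^X$,
\begin{equation}\label{eq:res}
e_d(v)\le\eps+e_d(r(v)).
\end{equation}
We will find an $\eps$ for which $r(f)$ is small in mean square, while some null vector $w$ nearly satisfies $\langle f,w\rangle=\eps\|w\|_1$.

\subsection{Upper-bounding the width of $S_\eps$}

Let $h$ be a standard Gaussian vector independent of $f$, and let $s_\theta(t)=\sign(t)(|t|-\theta)_+$. As in \cite{Sto}, we move the constraint into the objective with a multiplier $\nu\ge0$:
\begin{equation}\label{eq:dual}
\sup_{w\in S_\eps}\langle h,w\rangle\le\max_{\|w\|_2\le1}\big(\langle h+\nu f,w\rangle-\nu\eps\|w\|_1\big)=\|s_{\nu\eps}(h+\nu f)\|_2 .
\end{equation}
The mean square of the right side is $NA(\eps,\nu)$, where
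\[
A(\eps,\nu)=\E(|Z+\nu|-\nu\eps)_+^2=\Gamma(-(1-\eps)\nu)+\Gamma((1+\eps)\nu).
\]
Here $\Gamma(t)=\E(Z-t)_+^2=(1+t^2)(1-\Phi(t))-t\Phi'(t)$, and $\Phi$ is the standard normal distribution function. The width of $S_\eps$ is therefore at most $\sqrt{Na(\eps)}$.

\begin{lemma}\label{lem:a}
For $0<\eps<1$ the minimum in (\ref{eq:a}) is attained at a unique $\nu>0$. The function $a$ is a continuous decreasing bijection from $(0,1)$ to $(\frac12,1)$, and $1-a(\eps)\sim2\eps^2/\pi$ as $\eps\to0$.
\end{lemma}
\begin{proof}
We have $\partial_\nu^2A>0$, $\partial_\nu A(\eps,0)=2\eps\Gamma'(0)<0$, and $A\to\infty$ as $\nu\to\infty$. So the minimizer is unique, positive and continuous in $\eps$. Also $\frac12=\Gamma(0)<a(\eps)<A(\eps,0)=1$. For $\nu>0$ the function $A$ decreases strictly in $\eps$, and hence so does $a$. The choice $\nu=(1-\eps)^{-1/2}$ shows that $a(\eps)\to\frac12$ as $\eps\to1$. Finally, $0\le(|t|-\theta)_+^2-t^2+2\theta|t|\le\theta^2$ gives
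\[
A(\eps,\nu)=1+(1+O(\eps))\nu^2-2\nu\eps\sqrt{2/\pi}
\]
uniformly in $\nu\ge0$. Minimizing over $\nu$ proves the last claim.
\end{proof}

Define $\eps_*(\alpha)=a^{-1}(\alpha)$ for $\frac12<\alpha<1$ and $\eps_*(\alpha)=1$ for $\alpha\le\frac12$. This function is continuous, and
\begin{equation}\label{eq:small}
\eps_*(\alpha)\sim\sqrt{\pi(1-\alpha)/2}\qquad(\alpha\to1).
\end{equation}
The next lemma records the optimality conditions of (\ref{eq:dual}) for one coordinate.

\begin{lemma}\label{lem:kkt}
Let $\alpha=a(\eps)$, let $\nu$ be the minimizer, and let $F$ be a uniform sign independent of $Z$. Put $W=s_{\nu\eps}(Z+\nu F)$ and $U=Z-W$. Then
\[
|F+U/\nu|\le\eps,\qquad \E FW=\eps\E|W|>0,\qquad \E W^2=\E ZW=\Pr(W\ne0)=\alpha.
\]
\end{lemma}
\begin{proof}
The first claim is $|t-s_\theta(t)|\le\theta$. The second is the equation $\partial_\nu A=0$. By definition $\E W^2=\alpha$. Where $W\neq0$ we have $U+\nu F=\nu\eps\sign W$. Thus $\E UW=\nu(\eps\E|W|-\E FW)=0$, and so $\E ZW=\alpha$. Gaussian integration by parts gives $\E ZW=\Pr(W\ne0)$.
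\end{proof}

\subsection{Central degrees}\label{sec:central}

Assume here that $\alpha_d\to\alpha\in(\frac12,1)$. Put $\beta=1-\alpha$, $\eps=\eps_*(\alpha)$ and $\Psi=(P-\alpha I)/\sqrt{\alpha\beta}$. From $P^2=P$ and (\ref{eq:entries}),
\begin{equation}\label{eq:Psi}
\Psi^2=I+\gamma\Psi\quad\text{with}\quad\gamma=\frac{1-2\alpha}{\sqrt{\alpha\beta}},\qquad\qquad\max_{x,y}|\Psi_{xy}|\to0.
\end{equation}
Let $g,h$ be independent standard Gaussian vectors in $\R^X$, and realize $f$ as $\sign g$. Let $G$ be a standard normal variable independent of $Z$.

\subsubsection{Computing the law of the iterates}

\begin{lemma}\label{lem:se}
Let $q:\R^2\to\R$ be smooth, with bounded first and second derivatives, and suppose that
\begin{equation}\label{eq:q}
\E q(G,Z)=\E Zq(G,Z)=0,\qquad\E q(G,Z)^2=1.
\end{equation}
Set $z^0=h$ and $z^{t+1}=\Psi q(g,z^t)$. Let $Z,Z_\rho$ be jointly Gaussian standard normals with correlation $\rho$, independent of $G$, and define
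\[
\kappa_q(\rho)=\E q(G,Z)q(G,Z_\rho),\qquad\rho_0=0,\qquad\rho_{t+1}=\kappa_q(\rho_t).
\]
For each fixed $t$, the law of $(g_x,z_x^t,z_x^{t+1})$ does not depend on $x$, has bounded moments of each order, and converges to the law of $(G,Z,Z_{\rho_t})$.
\end{lemma}
\begin{proof}
Constants here may depend on $t,q,\alpha$, but not on $n$. The map $(g,h)\mapsto z^t$ commutes with translations, so the law does not depend on $x$. By induction the map is $C$-Lipschitz and $\E\|z^t\|_2^2\le CN$. Theorem \ref{thm:G}(a) then bounds all moments of $z_x^t$.

We prove convergence by induction on $t$. Thus we know that $(g_x,z_x^j)$ tends to $(G,Z)$ in law for every $j\le t$. Let $D_j$ be the diagonal matrix with entries $\partial_2q(g_x,z^j_x)$. Since $\E\partial_2q=\E Zq=0$,
\begin{equation}\label{eq:D}
\E(D_j)_{xx}\to0\qquad(j\le t).
\end{equation}
For $0\le j<i\le t+1$ let
\[
R^{i,j}=\Psi D_{i-1}\Psi\cdots D_{j+1}\Psi,
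\]
with $i-j$ factors $\Psi$. These matrices have norm at most $C$.

\medskip\noindent\underline{\emph{Step 1:}} We show, by induction on $i-j$, that
\begin{equation}\label{eq:flat}
\E\sum_y(R^{i,j}_{xy})^4\to0.
\end{equation}
For $i-j=1$ this follows from (\ref{eq:Psi}). Let $i-j\ge2$ and write $R=R^{i,j}$.

The derivative of $R_{xy}$ in the entry $(D_l)_{x'x'}$ is $R^{i,l}_{xx'}R^{l,j}_{x'y}$. The diagonal of $D_l$ is a $C$-Lipschitz function of $(g,h)$. Hence
\[
\|\nabla R_{xy}\|_2^2\le C\sum_{j<l<i}\sum_{x'}(R^{i,l}_{xx'})^2(R^{l,j}_{x'y})^2.
\]
The matrix with entries $(R^{l,j}_{x'y})^2$ has bounded row and column sums, and therefore bounded norm. Theorem \ref{thm:G}(b) gives
\begin{equation}\label{eq:fluct}
\sum_y\E(R_{xy}-\E R_{xy})^4\le C\sum_{j<l<i}\E\sum_{x'}(R^{i,l}_{xx'})^4\to0.
\end{equation}

To handle the means, let $T$ be the matrix of translation by $xy$. Translation invariance gives $\E R_{xy}=N^{-1}\E\tr(TR)$. Write $R=\Psi Y\Psi$, where $Y=D_{j+1}$ if $i-j=2$, and $Y=D_{i-1}R^{i-1,j+1}D_{j+1}$ otherwise. As $T$ commutes with $\Psi$, (\ref{eq:Psi}) yields
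\[
\tr(TR)=\tr(T\Psi^2Y)=\tr(TY)+\gamma\tr(TR^{i,j+1}D_{j+1}).
\]
Take expectations and divide by $N$. The last term tends to $0$ uniformly in $T$, by (\ref{eq:flat}) for a shorter product. So does the term $\tr(TY)$ when $i-j\ge3$. When $i-j=2$, that term vanishes if $T\ne I$, and it tends to $0$ by (\ref{eq:D}) if $T=I$. Thus $\max_y|\E R_{xy}|\to0$. Since $\sum_y(\E R_{xy})^2\le C$, we get $\sum_y(\E R_{xy})^4\to0$. With (\ref{eq:fluct}) this proves (\ref{eq:flat}).

\medskip\noindent\underline{\emph{Step 2:}} We identify the limit. Let $J^j_y$ be the $2\times2N$ Jacobian of $(g_y,z^j_y)$. For $1\le i\le t+1$ the chain rule gives
\[
\frac{\partial z_x^i}{\partial g_x}=\sum_{j<i}R^{i,j}_{xx}\,\partial_1q(g_x,z_x^j),\qquad
\nabla^2z_x^i=\sum_{j<i}\sum_yR^{i,j}_{xy}\,(J^j_y)^{\mathsf T}\,\nabla^2q(g_y,z^j_y)\,J^j_y .
\]
We have $\sum_y\|J_y^jv\|_2^2\le C\|v\|_2^2$ for all $v$. So both expressions have norm at most $C\sum_{j<i}\max_y|R^{i,j}_{xy}|$, which tends to $0$ in $L^4$ by (\ref{eq:flat}).

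Apply Theorem \ref{thm:G}(c) to linear combinations of $g_x,z^0_x,\dots,z_x^{t+1}$. A combination whose variance tends to $0$ needs no estimate. It follows that every subsequential limit $(G,Z^0,\dots,Z^{t+1})$ is jointly Gaussian. It is centered, because $\E z_x^{j+1}=\sqrt{\beta/\alpha}\,\E q(g_x,z_x^j)\to0$. Integration by parts gives $\E g_xz_x^i\to0$, so $G$ is independent of the other coordinates. Also $\E z_x^0z_x^1=\Psi_{xx}\E Zq=0$.

Finally, for $1\le i\le t+1$, translation invariance and (\ref{eq:Psi}) give
\begin{align*}
\E z_x^{t+1}z_x^i&=N^{-1}\E\langle q(g,z^t),\Psi^2q(g,z^{i-1})\rangle\\
&=\E q(g_x,z_x^t)q(g_x,z_x^{i-1})+\gamma\,\E q(g_x,z_x^t)z_x^i .
\end{align*}
The last expectation tends to $(\E Z^tZ^i)(\E Zq)=0$. Taking $i=t+1$ gives $\E(Z^{t+1})^2=1$. Taking $i=t\ge1$ gives $\E Z^{t+1}Z^t=\kappa_q(\rho_{t-1})=\rho_t$.
\end{proof}

\subsubsection{Inserting the optimal solution}

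With $\nu$ as in Lemma \ref{lem:kkt}, consider
\[
q_*(g,z)=\frac{\alpha z-s_{\nu\eps}(z+\nu\sign g)}{\sqrt{\alpha\beta}}.
\]
By symmetry and Lemma \ref{lem:kkt}, $q_*$ satisfies (\ref{eq:q}). The derivative of $W$ in $Z$ is the indicator of $\{W\neq0\}$, an event of probability $\alpha$. So we also have $\E(\partial_2q_*)^2=1$.

Expanding in Hermite polynomials of $z$ now gives $\kappa_{q_*}(\rho)=\sum_{k\ge0}c_k\rho^k$, with $c_k\ge0$ and $\sum c_k=\sum kc_k=1$. Here $c_0=(\E FW)^2/(\alpha\beta)>0$, so $c_k>0$ for some $k\ge2$. Consequently
\[
\kappa_{q_*}(\rho)-\rho=\sum_kc_k\big(\rho^k-1+k(1-\rho)\big)>0\qquad(0\le\rho<1).
\]
The iterates of $\kappa_{q_*}$ started at $0$ therefore increase to $1$.

The function $q_*$ is not smooth, but it is a limit in Gaussian $L^2$ of functions $q$ allowed in Lemma \ref{lem:se}. To obtain them, take smooth compactly supported approximations, subtract their projections on $1$ and $z$, and normalize. Moreover $|\kappa_q-\kappa_{q_*}|\le2\|q-q_*\|_{L^2}$. Given $\eta>0$, we can thus choose first $t$ and then $q$ so that
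\[
\frac{\|q-q_*\|_{L^2}}{\sqrt{\alpha\beta}}+\sqrt{2-2\rho_t}<\eta .
\]
Let $z=z^t$ be the iterate for this $q$. Then $\Psi q_*(g,z)-z=\Psi(q_*-q)(g,z)+z^{t+1}-z^t$. Since $q_*$ is continuous almost everywhere and grows at most linearly, Lemma \ref{lem:se} gives
\[
\E\|\Psi q_*(g,z)-z\|_2^2\le\eta^2N
\]
for large $n$. Split $z$ as in the width problem, into $w=s_{\nu\eps}(z+\nu f)$ and $u=z-w$. Then
\[
\Psi q_*(g,z)-z=(P-\alpha I)\Big(\frac u\beta-\frac w\alpha\Big)-u-w=-\frac{Qu}\beta-\frac{Pw}\alpha .
\]
The last two vectors are orthogonal, so $\E\|Qu\|_2^2\le\eta^2N$ and $\E\|Pw\|_2^2\le\eta^2N$.

As $\|f+u/\nu\|_\infty\le\eps$, the first of these bounds implies
\begin{equation}\label{eq:c1}
\E\|r(f)\|_2^2\le\eta^2N/\nu^2.
\end{equation}
The second, together with Lemmas \ref{lem:kkt} and \ref{lem:se}, implies
\begin{equation}\label{eq:c2}
\frac{\E\langle f,Qw\rangle}N\ge\eps\E|W|-\eta-o(1),\qquad
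\Big|\frac{\E\|Qw\|_1}N-\E|W|\Big|\le\eta+o(1).
\end{equation}

\subsection{High degrees}\label{sec:high}

When $\beta_d\to0$ no iteration is needed. We first bound $\Delta_d=\beta_d^{-3}\sum_yQ_{xy}^4$. From now on we write
\[
m=n-d-1,\qquad d_0=n/2+10\sqrt{n\ln n}.
\]

\begin{lemma}\label{lem:energy}
If $d\ge d_0$ and $m\ge100$, then $\Delta_d\le n^{-20}$. If $m\ge1$ and $\beta_d\to0$, then $\Delta_d\to0$.
\end{lemma}
\begin{proof}
Passing to complements of sets gives $Q_{xy}=\pm N^{-1}\sum_{|S|\le m}\chi_S(xy)$. Expanding the fourth power shows that $\Delta_d=\Pr(|S_1\triangle S_2\triangle S_3|\le m)$, where the $S_i$ are independent and uniform among the $N\beta_d$ sets of size at most $m$.

If $1\le m\le n^{2/3}$, Theorem \ref{thm:S}(d) gives $\Delta_d\le9^m/(N\beta_d)\le(9m/n)^m\le(9n^{-1/3})^m$.

If $m>n^{2/3}$ and $d\ge d_0$, put $p=m/n$ and $\rho=1-2p$. Since $p\le\frac12$ and $\binom nmp^m(1-p)^{n-m}\ge1/(n+1)$, the law of $S_i$ is at most $n+1$ times the product measure with density $p$. The symmetric difference of three independent sets drawn from that measure has density $(1-\rho^3)/2$. Also $\rho-\rho^3\ge\min(15\sqrt{\ln n/n},\,n^{-1/3})$, as one sees by treating $\rho\le\frac12$ and $\rho>\frac12$ separately. Hoeffding's inequality gives
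\[
\Delta_d\le(n+1)^3e^{-n(\rho-\rho^3)^2/2}\le n^{-20}.
\]

If $n/2\le d<d_0$, then (\ref{eq:entries}) gives $\Delta_d\le\beta_d+(b_d/\beta_d)^2$. Here $b_d/\beta_d\to0$, because $b_{d+k}/b_d\to1$ for each fixed $k$. These three cases prove both claims.
\end{proof}

Assume that $\beta_d\to0$ and $d\le n-2$. Put $\eps=\sigma\sqrt{\pi/2}$ and $\zeta=Qf/\sigma$. Each $\zeta_x$ has variance $1$ and is a sum of independent signs with coefficients at most $\sigma\to0$ in absolute value. By the central limit theorem,
\begin{equation}\label{eq:h2}
\E\langle f,\zeta\rangle=N\sigma,\qquad\E\|\zeta\|_1=N(\sqrt{2/\pi}+o(1)).
\end{equation}

Fix $\tau>0$ and write $\tanh(t/\tau)=c_\tau t+\psi(t)$, where $c_\tau=\E Z\tanh(Z/\tau)$. The function $\psi$ is odd, has bounded first and second derivatives, and satisfies $\E\psi'(Z)=0$. Let $D$ be the diagonal matrix with entries $\psi'(\zeta_x)$. Reversing $f_y$ changes $\zeta_x$ by $-2f_yQ_{xy}/\sigma$. So Theorem \ref{thm:S}(b) and Taylor's formula give
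\begin{align*}
\frac1N\E\|Q\psi(\zeta)\|_2^2&\le\frac{2}{N\beta_d}\E\tr(QDQD)+\frac C{\beta_d^2}\sum_yQ_{xy}^4\\
&=2\sum_y\frac{Q_{xy}^2}{\beta_d}\,\E\psi'(\zeta_x)\psi'(\zeta_y)+C\beta_d\Delta_d,
\end{align*}
where $C$ depends on $\tau$.

The weights $Q_{xy}^2/\beta_d$ sum to $1$. The points $y$ with $|Q_{xy}|/\beta_d>\Delta_d^{1/4}$ have total weight at most $\Delta_d^{1/2}\to0$. For the remaining $y$, the correlation $Q_{xy}/\beta_d$ of $\zeta_x$ and $\zeta_y$ tends to $0$ uniformly. For these the two-dimensional central limit theorem gives $\E\psi'(\zeta_x)\psi'(\zeta_y)\to0$, again uniformly. Therefore $\E\|Q\psi(\zeta)\|_2^2=o(N)$. Now
\[
\|r(f)\|_2\le\|Qf-\eps Q\tanh(\zeta/\tau)\|_2\le\sigma\big|1-c_\tau\sqrt{\pi/2}\big|\,\|\zeta\|_2+\eps\|Q\psi(\zeta)\|_2 .
\]
Since $c_\tau\to\sqrt{2/\pi}$ as $\tau\to0$, we obtain
\begin{equation}\label{eq:h1}
\E\|r(f)\|_2^2=o(N\beta_d).
\end{equation}

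The two ranges of degrees have led to the same conclusion.

\begin{theorem}[Mean-square threshold]\label{thm:ms}
Let $d=d_n\le n-2$ and $\alpha_d\to\alpha\in(\frac12,1]$. Put $\eps=\eps_*(\alpha)$ if $\alpha<1$, and $\eps=\sqrt{\pi\beta_d/2}$ if $\alpha=1$. Then:
\begin{enumerate}
\item[(a)] $\E\|r(f)\|_2^2=o(N\beta_d)$.
\item[(b)] For every $\delta>0$ and large $n$ there is a random vector $\bar w$ with $P\bar w=0$, $\E\|\bar w\|_2^2=O(N)$, $\E\|\bar w\|_1=\Omega(N)$ and $\E\langle f,\bar w\rangle\ge(1-\delta)\eps\,\E\|\bar w\|_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\alpha<1$, use (\ref{eq:c1}) and (\ref{eq:c2}), with $\bar w=Qw$ and $\eta$ arbitrarily small. For $\alpha=1$, use (\ref{eq:h1}) and (\ref{eq:h2}), with $\bar w=\zeta$.
\end{proof}

\section{Probabilistic analysis of the null-space characterization -- uniform error}\label{sec:unif}

The residual $r(f)$ may still be large at some points. We remove it by bounding the Gaussian width of null vectors restricted to such exceptional points. Until Theorem \ref{thm:main} we assume $n/2\le d\le n-2$. The constants $C,c,C_0,C_1$ are absolute.

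\subsection{A flat substitute for $Q$}

Subtracting a polynomial does not change $e_d$. We may therefore replace $Q$ by any matrix that fixes $V_d^\perp$ pointwise and maps $V_d$ into itself. This freedom lets us remove the large entries of $Q$.

\begin{lemma}\label{lem:M}
If $m\ge100$, there is a symmetric matrix $M$ with $MV_d\subset V_d$ and $Mw=w$ for $w\perp V_d$, such that for all $x$
\[
\|M\|\le C_0,\qquad\sum_yM_{xy}^2\le C_0\beta_d,\qquad\sum_yM_{xy}^4\le\beta_d^3n^{-20}.
\]
\end{lemma}
\begin{proof}
For $d\ge d_0$ take $M=Q$ and use Lemma \ref{lem:energy}. Let $d<d_0$. Then $\beta_d\ge n^{-201}$ by Stirling's formula. Set $\ell=222$.

Let $H$ be the least positive even integer with $b_{d+H}\le b_d/2$. The sequence $b_k$ is log-concave, so $b_{k+H}\le b_k/2$ for all $k\ge d$. Comparison with $k=\lceil n/2\rceil$ similarly gives $H\le2\sqrt n$. Also $H\to\infty$, because $d/n\to\frac12$. By minimality $\beta_d\ge(H-2)b_d/2$. It follows that
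\begin{equation}\label{eq:H}
Hb_d\le4\beta_d,\qquad b_k\ge cb_d\quad(d-\ell H<k\le d).
\end{equation}
The second bound holds because either $n/2\le k\le d$ or $|k-n/2|\le2\ell\sqrt n$.

Let $L_0,\dots,L_{\ell-1}$ be the Lagrange basis polynomials for the nodes $0,-1,\dots,-(\ell-1)$. Define $\mu(k)=1$ for $k>d$ and $\mu(k)=0$ for $k\le d-\ell H$. For $d-H<k\le d$ and $0\le i<\ell$, define
\[
\mu(k-iH)=-\frac1{b_{k-iH}}\sum_{j\ge1}b_{k+jH}L_i(j),
\]
where $b_k=0$ for $k>n$. Set $M\chi_S=\mu(|S|)\chi_S$. In the last sum $b_{k+jH}\le2^{1-j}b_d$, so (\ref{eq:H}) gives $|\mu|\le C$. Each of the $\ell H$ intermediate levels contributes at most $Cb_d$ to $\sum_kb_k\mu(k)^2$. Hence, for a suitable $C_0$, we have $\|M\|\le C_0$ and
\[
\sum_yM_{xy}^2=\sum_kb_k\mu(k)^2\le\beta_d+C\ell Hb_d\le C_0\beta_d .
\]

Let $p$ be a univariate polynomial of degree less than $\ell$. By Lagrange interpolation, the sum of $b_k\mu(k)p(k)$ over each residue class modulo $H$ is zero. As $H$ is even,
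\begin{equation}\label{eq:orth}
\sum_kb_k\mu(k)p(k)=\sum_k(-1)^kb_k\mu(k)p(k)=0 .
\end{equation}
If $x$ and $y$ differ in $j$ coordinates, then $M_{xy}=\sum_kb_k\mu(k)K_j(k)$. Here
\[
K_j(k)=\sum_{i\le j}(-2)^i\binom ji\binom ki\Big/\binom ni
\]
is the average of $\chi_S(xy)$ over $|S|=k$. It has degree at most $j$ in $k$, and $K_{n-j}(k)=(-1)^kK_j(k)$.

By (\ref{eq:orth}), $M_{xy}=0$ unless $\ell\le j\le n-\ell$. In that range the same entry occurs $\binom nj\ge\binom n\ell$ times in its row, so $M_{xy}^2\le C_0\beta_d/\binom n\ell$. Thus $\sum_yM_{xy}^4\le C_0^2\beta_d^2/\binom n\ell\le\beta_d^3n^{-20}$.
\end{proof}

A first consequence is concentration. Let $Pw=0$ and $\|w\|_1\le1$. If $m\ge100$, then $\|w\|_4=\|Mw\|_4\le(\beta_d^3n^{-20})^{1/4}$, and so $\|w\|_2\le\|w\|_1^{1/3}\|w\|_4^{2/3}\le\sigma n^{-3}$. If $m<100$, we use the fact that $w$ is the parity function times a polynomial of degree at most $m$. Theorem \ref{thm:S}(d) then gives
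\begin{equation}\label{eq:top}
\|w\|_2\le3^{100}/\sqrt N .
\end{equation}
Since $N\beta_d\ge n$, Theorem \ref{thm:ns} shows in both cases that $e_d$ is $(C\sigma/\sqrt n)$-Lipschitz. By Theorem \ref{thm:S}(a),
\begin{equation}\label{eq:conc}
\Pr\big(|e_d(f)-\E e_d(f)|>t\sigma\big)\le Ce^{-ct^2n}\qquad(t>0).
\end{equation}

\subsection{Upper-bounding the width over sparse sets}

Assume $m\ge100$. Call $B\subset X$ \emph{$\lambda$-sparse} if $\sum_{y\in B}M_{xy}^2\le\lambda\beta_d$ for every $x$. For a standard Gaussian vector $g$, set
\[
\omega(\lambda)=\sigma^{-1}\max\{\E e_d(1_Bg):B\text{ is $\lambda$-sparse}\}.
\]
By Theorem \ref{thm:ns}, $\E e_d(1_Bg)$ is the Gaussian width of $\{1_Bw:Pw=0,\ \|w\|_1\le1\}$.

We have $e_d(1_Bg)=e_d(M(1_Bg))$, and the coordinates of $M(1_Bg)$ have variance at most $\lambda\beta_d$. The usual bound on the maximum of $2N$ Gaussians gives
\begin{equation}\label{eq:crude}
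\omega(\lambda)\le2\sqrt{\lambda n}.
\end{equation}
The next two lemmas remove the factor $\sqrt n$. Put $C_1=C_0+1$.

\begin{lemma}\label{lem:step}
Let $v:\R^X\to\R^X$ be odd and $L$-Lipschitz, with $L\le n$. Suppose that $\Pr(|v_x(g)|>\delta\sigma)\le p$ for all $x$, where $\delta\ge1/n$ and $p\ge n^{-5}$. Then
\[
\sigma^{-1}\E e_d(v(g))\le2\delta+2L\big(\omega(C_1p)+e^{-n}\big).
\]
\end{lemma}
\begin{proof}
Let $s=s_{2\delta\sigma}\circ v$ and $B(g)=\{x:|v_x(g)|\ge2\delta\sigma\}$. Then $e_d(v)\le2\delta\sigma+e_d(s)$, and $\E s(g)=0$ because $s$ is odd.

The Jacobian $J$ of $s$ has norm at most $L$, and its rows outside $B(g)$ vanish. So $JJ^{\mathsf T}\preceq L^2\operatorname{diag}(1_{B(g)})$. Given $g$, the vector $L1_{B(g)}g'$ therefore has the law of $Jg'$ plus an independent centered Gaussian vector. Theorem \ref{thm:G}(b) and Jensen's inequality give
\begin{equation}\label{eq:dec}
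\E e_d(s(g))\le2L\,\E_g\E_{g'}\,e_d(1_{B(g)}g').
\end{equation}

It remains to see that $B(g)$ is sparse. The sum $\sum_{y\in B(g)}M_{xy}^2$ is at most
\[
F_x(g)=\sum_yM_{xy}^2\min\Big\{1,\Big(\frac{|v_y(g)|}{\delta\sigma}-1\Big)_+\Big\}.
\]
This function has mean at most $C_0\beta_dp$. Its Lipschitz constant is at most
\[
\frac L{\delta\sigma}\Big(\sum_yM_{xy}^4\Big)^{1/2}\le\beta_dn^{-8}\le\frac{\beta_dp}n.
\]
By Theorem \ref{thm:G}(a) and a union bound over $x$, the set $B(g)$ is $C_1p$-sparse except with probability $2^ne^{-n^2/2}$. Every set is $C_0$-sparse. So by (\ref{eq:crude}) the exceptional event contributes at most $\sigma e^{-n}$ to the double expectation in (\ref{eq:dec}).
\end{proof}

\begin{lemma}\label{lem:omega}
There is an absolute $\lambda_0\in(0,1)$ such that $\omega(\lambda)\le4\lambda^{1/4}$ for $0<\lambda\le\lambda_0$.
\end{lemma}
\begin{proof}
For $\lambda\le n^{-2}$ this follows from (\ref{eq:crude}). Let $n^{-2}<\lambda\le\lambda_0$, and let $B$ be $\lambda$-sparse. Take $v(g)=M(1_Bg)$ and $\delta=\lambda^{1/4}$. If $\lambda_0$ is small, then
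\[
\Pr(|v_x|>\delta\sigma)\le2\exp(-\tfrac12\lambda^{-1/2})\le\lambda^2/C_1 .
\]
Lemma \ref{lem:step} with $L=C_0$ and $p=\lambda^2/C_1$ yields
\[
\omega(\lambda)\le3\lambda^{1/4}+2C_0\,\omega(\lambda^2).
\]
When $\lambda_0\le(8C_0)^{-4}$, the claim for $\lambda^2$ thus implies the claim for $\lambda$. Finitely many squarings bring $\lambda$ below $n^{-2}$.
\end{proof}

\begin{lemma}\label{lem:up}
There is an absolute $\eta_0\in(0,1)$ with the following property. Fix $L$ and $0<\eta\le\eta_0$. For large $n$ and all $n/2\le d\le n-2$, every odd $L$-Lipschitz map $v$ with $\max_x\E v_x(g)^2\le\eta^2\beta_d$ satisfies
\[
\E e_d(v(g))\le C(1+L)\eta^{1/3}\sigma .
\]
\end{lemma}
\begin{proof}
If $m\ge100$, Chebyshev's inequality allows $\delta=\eta^{1/3}$ and $p=\eta^{4/3}$ in Lemma \ref{lem:step}. Lemma \ref{lem:omega} then gives $\omega(C_1p)\le C\eta^{1/3}$. If $m<100$, Theorem \ref{thm:ns} and (\ref{eq:top}) give $\E e_d(v)\le3^{100}\E\|v\|_2/\sqrt N\le3^{100}\eta\sigma$.
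\end{proof}

\subsection{Computing $\E e_d(f)$}

Let $d$ and $\eps$ be as in Theorem \ref{thm:ms}, so that $\eps/\sigma$ has a positive finite limit.

\medskip\noindent\underline{\emph{Step 1:}} We begin with the upper bound. The map $g\mapsto f=\sign g$ is not Lipschitz. So fix a small $\tau>0$ and put $\vartheta(t)=\sign(t)\min(1,|t|/\tau)$. By (\ref{eq:res}),
\begin{equation}\label{eq:three}
e_d(f)\le\eps+e_d\big(r(\vartheta(g))\big)+e_d(f-\vartheta(g)).
\end{equation}

Condition on $|g|$ and apply Theorem \ref{thm:S}(c) to the convex function $\|r(\cdot)\|_2^2$. With translation invariance and Theorem \ref{thm:ms}(a), this gives
\[
\E r_x(\vartheta(g))^2\le N^{-1}\E\|r(f)\|_2^2=o(\beta_d).
\]
The map $r\circ\vartheta$ is odd and $\tau^{-1}$-Lipschitz. By Lemma \ref{lem:up}, the middle term of (\ref{eq:three}) has mean $o(\sigma)$ for each fixed $\tau$.

For the last term, choose $\theta>0$ with $\Pr(|G|>\theta+1)=\Pr(|G|<\tau)$. Two applications of Theorem \ref{thm:S}(c) give
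\[
\E e_d(f-\vartheta(g))\le\E e_d(f1_{\{|g|<\tau\}})=\E e_d(f1_{\{|g|>\theta+1\}})\le\E e_d(s_\theta(g))=\E e_d(Qs_\theta(g)).
\]
The map $g\mapsto Qs_\theta(g)$ is odd and $1$-Lipschitz. Its coordinates have second moment $\beta_d\,\E s_\theta(G)^2$. Lemma \ref{lem:up} bounds the right side by $C(\E s_\theta(G)^2)^{1/6}\sigma$. As $\tau\to0$ we have $\theta\to\infty$, and the coefficient of $\sigma$ tends to $0$. Hence
\begin{equation}\label{eq:ub}
\limsup_{n\to\infty}\ \E e_d(f)/\eps\le1 .
\end{equation}

\noindent\underline{\emph{Step 2:}} For the lower bound, take $\bar w$ from Theorem \ref{thm:ms}(b). By (\ref{eq:conc}), the standard deviation of $e_d(f)$ is $o(\sigma)$. Also $\E\|\bar w\|_1^2\le N\E\|\bar w\|_2^2=O(N^2)$. Theorem \ref{thm:ns} and the Cauchy--Schwarz inequality give
\[
(1-\delta)\eps\,\E\|\bar w\|_1\le\E\big(e_d(f)\|\bar w\|_1\big)\le\E e_d(f)\;\E\|\bar w\|_1+o(\sigma N).
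\]
Since $\E\|\bar w\|_1=\Omega(N)$ and $\delta$ is arbitrary,
\begin{equation}\label{eq:lb}
\liminf_{n\to\infty}\ \E e_d(f)/\eps\ge1 .
\end{equation}

We can now state the main result.

\begin{theorem}[Uniform threshold]\label{thm:main}
Let $f:\{-1,1\}^n\to\{-1,1\}$ be uniformly random, and let $\alpha_d=2^{-n}\sum_{k\le d}\binom nk$. Let $\eps_*$ equal $1$ on $[0,\frac12]$, and let it be the inverse of the function $a$ in (\ref{eq:a}) on $(\frac12,1)$. For every $\delta>0$ there is a $c_\delta>0$ such that, for all large $n$, with probability at least $1-e^{-c_\delta n}$,
\[
(1-\delta)\,\eps_*(\alpha_d)\ \le\ \min_{\deg p\le d}\|f-p\|_\infty\ \le\ (1+\delta)\,\eps_*(\alpha_d)
\qquad\text{for all }0\le d\le n-2 .
\]
\end{theorem}
\begin{proof}
We claim that $\E e_d(f)/\eps_*(\alpha_d)\to1$ uniformly over $n/2\le d\le n-2$. It is enough to check this along subsequences on which $\alpha_d$ has a limit $\alpha\in[\frac12,1]$.

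For $\alpha>\frac12$ the claim follows from (\ref{eq:ub}), (\ref{eq:lb}), the continuity of $\eps_*$, and (\ref{eq:small}). For $\alpha=\frac12$, take $d'$ with $\alpha_{d'}\to\alpha'\in(\frac12,1)$. Then $1\ge\E e_d(f)\ge\E e_{d'}(f)\to\eps_*(\alpha')$, and we let $\alpha'$ decrease to $\frac12$.

By (\ref{eq:small}) and continuity, $\eps_*(\alpha_d)\ge c\sigma$. So (\ref{eq:conc}) and a union bound over $d$ prove the theorem for $d\ge n/2$. For $d<n/2$ we have $\eps_*(\alpha_d)=1$ and $e_{\lceil n/2\rceil}(f)\le e_d(f)\le1$. This suffices, because $\eps_*(\alpha_{\lceil n/2\rceil})\to1$.
\end{proof}

\begin{corollary}[Approximate degree]\label{cor}
Fix $\eps\in(0,1)$ and $k>0$. All but an $o(1)$ fraction of the Boolean functions of $n$ variables satisfy
\[
\deg_\eps(f)=\frac n2+\frac{\Phi^{-1}(a(\eps))}2\sqrt n+o(\sqrt n),\qquad
\deg_{n^{-k}}(f)=\frac n2+(1+o(1))\sqrt{kn\ln n}.
\]
\end{corollary}
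\begin{proof}
For $d=\lfloor(n+t\sqrt n)/2\rfloor$ we have $\alpha_d\to\Phi(t)$. So $e_d(f)\to\eps_*(\Phi(t))$ in probability, and the limit decreases strictly for $t>0$. For $d=\lfloor n/2+t\sqrt{n\ln n}\rfloor$ with $t>0$ we have $\beta_d=n^{-2t^2+o(1)}$. Then $e_d(f)=n^{-t^2+o(1)}$ by (\ref{eq:small}). Both formulas follow, since $e_d(f)$ is nonincreasing in $d$.
\end{proof}

Evaluating (\ref{eq:a}) numerically gives $a(2/3)\approx0.754$ and $a(1/3)\approx0.932$. The corresponding coefficients of $\sqrt n$ are approximately $0.344$ and $0.745$. At error $n^{-10}$, the term asked for in \cite{IVX} is $(1+o(1))\sqrt{10\,n\ln n}$. At every fixed error the factor $\sqrt{\log n}$ of \cite{OS} disappears. The approximate degree still exceeds the sign degree found in \cite{An26} by a positive multiple of $\sqrt n$.

\section{Discussion}\label{sec:disc}

We determined the asymptotic error of best uniform approximation of a random Boolean function at every degree up to $n-2$. It equals the value suggested by the Gaussian width computation, although the space of low-degree polynomials is deterministic. The range cannot be extended. Indeed, $e_{n-1}(f)$ is the absolute value of the top Fourier coefficient, so $\sqrt N\,e_{n-1}(f)$ tends to $|Z|$ in law and does not concentrate.

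Two questions are left open. Our argument gives no rate for the $o(\sqrt n)$ term in Corollary \ref{cor}. It therefore does not describe how the approximate degree approaches the sign degree when $\eps$ tends to $1$ with $n$. We have also treated only uniformly random functions. For biased ones the dual problem has a second multiplier, corresponding to the constant polynomials, and we have not carried out the analysis in that case.

\end{document}
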